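\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\def\dbar{\bar\partial}
\def\ep{\varepsilon}
\def\cH{\mathcal H}
\def\K{\mathcal K}
\def\cP{\mathcal P}
\def\G{\mathcal G}
\def\cO{\mathcal O}
\def\bP{\mathbb P}
\def\wt{\widetilde}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Extremal norms and higher direct images]{Extremal norms and the negativity of\\ twisted Kodaira--Spencer kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p:X\to Y$ be an algebraic fiber space and $L$ a semi-negatively curved line bundle on $X$. Berndtsson, P\u aun and Wang proved that the Kodaira--Spencer kernels in the higher direct images of $\Omega^a_{X/Y}\otimes L$ of middle degree are semi-negatively curved, provided that the curvature of $L$ along the fibers is zero or uniformly strictly negative. We remove these curvature conditions. For metrics bounded on almost every fiber, the conclusion holds as soon as $L^{-1}$ is ample on the general fiber. If $L^{-1}$ is only numerically semi-ample there, it holds for the primitive part of the kernel, and can fail for the whole kernel. For an arbitrary singular semi-negative metric we obtain a pseudo-metric with the same curvature property. The main tool is a description of the Hodge norm as an infimum over all K\"ahler metrics.
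\end{abstract}

\maketitle

\section{Introduction}

Let $p:X\to Y$ be a surjective morphism with connected fibers between complex projective manifolds, with $\dim Y\geq1$ and relative dimension $n\geq1$. We fix a reduced divisor $\Delta\subset Y$, for instance the divisorial part of the discriminant, and suppose that $\Delta$ and $W:=p^{-1}(\Delta)_{\rm red}$ have simple normal crossings. We write $\Omega^a_{X/Y}\langle W\rangle$ for the sheaf of relative logarithmic $a$-forms.

Let $L$ be a line bundle on $X$ with a possibly singular metric $h_L=e^{\phi}$. We call $\phi$ the \emph{weight}; its sign is opposite to that of \cite{BPW}. The curvature is $\Theta_L=-dd^c\phi$, where $dd^c=i\partial\dbar$, so $\Theta_L\leq0$ means that $\phi$ is plurisubharmonic (psh). We study the sheaves
\[
\cH^{a,b}:=R^bp_*\big(\Omega^a_{X/Y}\langle W\rangle\otimes L\big)/{\rm torsion}.
\]
On a Zariski open subset of $Y$ the Kodaira--Spencer class gives a map $\theta:\cH^{a,b}\to\cH^{a-1,b+1}\otimes\Omega^1_Y$. Let $\K^{a,b}\subset\cH^{a,b}$ be the subsheaf of sections generically killed by $\theta$.

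The main theorem of Berndtsson, P\u aun and Wang \cite[Theorem 1.3]{BPW} endows the kernel in $\cH^{n-i,i}$ with a semi-negatively curved singular Hermitian metric. It assumes that $\Theta_L\leq0$, that $h_L$ is smooth on the general fiber, and that one of the following holds.
\begin{itemize}
\item[$(\cH_1)$] $\Theta_L$ vanishes on the general fiber.
\item[$(\cH_2)$] $\Theta_L|_{X_y}\leq-\omega|_{X_y}$ for one K\"ahler form $\omega$ on $X$ and all regular values $y$.
\end{itemize}
These conditions exclude curvature of intermediate or varying rank. Moreover, $(\cH_2)$ is a uniform estimate up to the singular fibers, and Section 9 of \cite{BPW} leaves open whether the fiberwise K\"ahler--Einstein metric satisfies such an estimate. Our purpose is to do without both conditions. The results fall into two groups.

\medskip
\noindent (A) \emph{Metrics on the kernels.}
Fix a line bundle $A$ on $X$ which is ample on the general fiber, and let $\ell$ be the cup product with $c_1(A)$. For $a+b=k\leq n$, the \emph{primitive part} $\cP^{a,b}\subset\cH^{a,b}$ is the kernel of $\ell^{\,n-k+1}$. The map $\theta$ preserves primitive parts. A line bundle is \emph{numerically semi-ample} if some positive power of it is numerically equivalent to a globally generated bundle.

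\begin{thm}\label{main}
Assume that $\Theta_L\leq0$ on $X$, and that on almost every fiber $\phi$ is locally bounded and $L^{-1}$ is numerically semi-ample. Let $1\leq a+b\leq n$.
\begin{enumerate}
\item[(i)] The sheaf $\K^{a,b}\cap\cP^{a,b}$ carries a semi-negatively curved singular Hermitian metric on $Y$.
\item[(ii)] Let $\omega_Y$ be a K\"ahler form. If $\Theta_L\leq-p^*\omega_Y$ over an open set $U\subset Y$, then this metric satisfies $dd^c\log\|u\|^2\geq\omega_Y$ on $U$ for all local sections $u$.
\end{enumerate}
\end{thm}

If $L^{-1}$ is ample on the general fiber, we may take $A=L^{-1}$, and then every class is primitive.

\begin{cor}\label{ample}
Assume that $\Theta_L\leq0$, that $\phi$ is locally bounded on almost every fiber, and that $L^{-1}$ is ample on the general fiber. Then {\rm(i)} and {\rm(ii)} hold for the whole of $\K^{n-i,i}$, $0\leq i\leq n$.
\end{cor}

Thus $(\cH_2)$ can be replaced by its numerical consequence on a single smooth fiber. Theorem \ref{main} also covers the range between the ample and the flat case. It applies, for example, to $L=K_{X/Y}^{-1}$ with the relative Bergman metric of \cite{BP} whenever the general fiber has semi-ample canonical bundle.

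One might hope that $\Theta_L\leq0$ makes the whole kernel semi-negative. One might also hope that boundedness of $\phi$ on the fibers can be relaxed to integrability of $e^{-\phi}$, as it can for $i=n$ by \cite{BP,PT}. Both statements are false.

\begin{thm}\label{sharp}
In each of the following situations there is an example in which $\K^{n-i,i}$ contains a line bundle of positive degree, and hence has no semi-negatively curved singular metric.
\begin{enumerate}
\item[(a)] The integers $1\leq i\leq n-1$ are arbitrary, $p$ is a product family over an elliptic curve, and $L^{-1}$ is globally generated. For $(n,i)=(4,2)$ one can also make $L^{-1}$ big on every fiber.
\item[(b)] $(n,i)=(4,2)$, $p$ is a smooth family over $\bP^1$, $\Theta_L\leq0$, and on every fiber $L^{-1}$ is ample and $e^{-\phi}$ is locally integrable.
\end{enumerate}
\end{thm}

\medskip
\noindent (B) \emph{Arbitrary semi-negative bundles.}
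Let $F$ be a smooth fiber and $\alpha\in H^{a,b}(F,L)$, with $a+b=n$. We define the square of the \emph{extremal norm} of $\alpha$ by
\begin{equation}\label{E}
E_\phi(\alpha):=\inf_{(g,\omega,u)}\ \frac1{\deg g}\int_{F_1}|u|^2_\omega\,e^{g^*\phi}\,dV_\omega .
\end{equation}
Here $g:F_1\to F$ runs over the generically finite covers by projective manifolds, $\omega$ over all K\"ahler forms on $F_1$, and $u$ over the smooth representatives of $g^*\alpha$. The definition is modeled on extremal length, and involves no derivative of $\phi$. Nevertheless we shall see that it gives the norm used in \cite{BPW} when $dd^c\phi$ is a K\"ahler form on $F$. The next theorem needs no hypothesis on the fibers. A \emph{pseudo-metric} is a singular Hermitian metric which is allowed to be degenerate.

\begin{thm}\label{general}
Let $\gamma$ be a continuous real $(1,1)$-form on $Y$, and let $h_L$ be any singular metric with $\Theta_L\leq-p^*\gamma$. Then the sheaves $\cP^{a,b}$, $a+b=n$, carry pseudo-metrics with the following properties.
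\begin{enumerate}
\item[(i)] If $u$ is a section over an open set $V\subset Y$ and $\|\theta u\|=0$ almost everywhere, then $dd^c\log\|u\|^2\geq\gamma$ on $V$.
\item[(ii)] For almost every $y$ we have $\|\cdot\|_y^2\leq E_\phi$. Equality holds if $b=0$, or if $\phi$ is locally bounded on almost every fiber.
\end{enumerate}
\end{thm}

In particular the pseudo-metric is always definite on $\cH^{n,0}$, and this suffices for the usual application to logarithmic differentials.

\begin{cor}\label{VZ}
Suppose that $\Delta$ contains the divisorial part of the discriminant, and that
$K_X+W+\Xi-p^*(K_Y+\Delta+\ep A_Y)$ is pseudo-effective. Here $A_Y$ is ample, $\ep>0$, and $\Xi$ is an effective divisor with ${\rm codim}\,p(\Xi)\geq2$. Then $\Sym^N\Omega^1_Y\langle\Delta\rangle\otimes A_Y^{-1}$ has a non-zero section for some $N$.
\end{cor}

By \cite{CP}, $K_Y+\Delta$ is then big. Popa and Schnell \cite{PS} obtain conclusions of this type from pluricanonical sections by means of Hodge modules, and \cite{OAI} produces such sections from a related pseudo-effectivity assumption. The interest of Corollary \ref{VZ} therefore lies in its proof, which uses the curvature formula of \cite{BPW}, as suggested in that paper, and neither Hodge modules nor pluricanonical sections.

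\medskip
For trivial $L$, the negativity of the kernels comes from Griffiths' curvature formula; see Zuo \cite{Zuo}, Popa--Wu \cite{PW} and Brunebarbe \cite{Bru}. The twisted curvature formula extends work of Siu and Schumacher \cite{Sch}, and was found independently by Naumann \cite{Nau}. Further formulas for smooth families are in \cite{Wang,CS}. The case $a=0$ is dual to the positivity of higher direct images of adjoint bundles. There much more is known, without semi-ampleness \cite{BP,MT,PT,QZZ,Wat}, and our contribution concerns the other bidegrees.

If a power of $L^{-1}$ has a section on $X$, the cyclic covers of Viehweg and Zuo \cite{VZ} map $\cH^{a,b}$ to a Hodge bundle. Our assumptions provide no such section, but we use their construction on a single fiber, in Section 4. This is the only place where semi-ampleness enters. We have not been able to decide whether it can be dropped from Theorem \ref{main}. By Theorem \ref{general}, it would suffice to show that $E_\phi$ is positive on non-zero primitive classes for every bounded psh weight.

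Section 2 collects preliminaries. Sections 3 and 4 study the extremal norm on one manifold. The pseudo-metric is constructed in Section 5 and extended across the singular fibers in Section 6. Section 7 contains the examples.

\section{Preliminaries}

\subsection{Pseudo-metrics}
A pseudo-metric on a torsion-free sheaf is a measurable family of positive semi-definite Hermitian forms on its fibers, defined almost everywhere. It is a metric if it is definite almost everywhere. We write $dd^c\log\|u\|^2\geq\gamma$ if, locally and up to a null set, $\log\|u\|^2$ is either identically $-\infty$ or a quasi-psh function satisfying this inequality. The pseudo-metric is semi-negatively curved if this holds with $\gamma=0$ for all local sections.

In that case, in a local frame, the averages of its matrix over shrinking balls converge at every point. The limit is a representative whose log-norm is psh on the total space of the bundle. For metrics we thus recover the notion of \cite{BP,PT}.

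\subsection{The curvature inequality}
We denote by $D'$ the $(1,0)$-part of the Chern connection of $L$, and put $\|u\|^2_{\omega,\phi}=\int|u|_\omega^2e^\phi dV_\omega$. From \cite{BPW} we use Lemma 2.3 and the following consequence of Theorem 6.1.

\begin{thm}[\cite{BPW}]\label{bpw}
Let $\mathcal X\to B$ be a proper submersion of relative dimension $n$. Let $\phi$ be a smooth psh weight on a line bundle $L\to\mathcal X$, with $dd^c\phi>0$ on the fibers, and assume that the numbers $h^{a,b}(X_t,L)$ are constant. For $a+b=n$, the $L$-valued $(a,b)$-forms which are harmonic for $dd^c\phi|_{X_t}$ are primitive and $D'$-closed. For the metrics defined by their $L^2$ norms, every holomorphic section $u$ of $\cH^{a,b}$ satisfies
\[
dd^c\|u\|^2\geq-i\sum_{j,k}\langle\theta_ju,\theta_ku\rangle\,dt_j\wedge d\bar t_k,\qquad\text{where }\theta=\sum\theta_j\,dt_j.
\]
\end{thm}

Indeed, in the curvature formula of \cite{BPW} all terms other than this one are semi-negative.

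\subsection{Primitive classes}
For a projective manifold $F$ we write $H^j(F,L)=\bigoplus_{a+b=j}H^{a,b}(F,L)$.

\begin{lma}\label{weak}
Let $\dim F=n$, let $A$ and $A\otimes L$ be ample on $F$, and let $1\leq k\leq n$ and $r=n-k+1$. Let $F=S_0\supset S_1\supset\dots\supset S_r$ be smooth, with $S_{i+1}\in|A|_{S_i}|$. Then $\alpha\in H^k(F,L)$ is primitive if and only if $\alpha|_{S_r}=0$.
\end{lma}

\begin{proof}
The kernel of the Gysin map $H^{a,b}(S_1,L)\to H^{a+1,b+1}(F,L)$ is a quotient of $H^b(F,\Omega^{a+1}_F(\log S_1)\otimes L)$. This space is dual to
\[
H^{n-b}\big(F,\Omega_F^{n-a-1}(\log S_1)\otimes(A\otimes L)^{-1}\big),
\]
which vanishes for $a+b\geq n$ by the logarithmic Nakano theorem \cite[Corollary 6.4]{EV}. The same argument applies to each pair $S_{i+1}\subset S_i$. Hence the Gysin maps
\[
H^k(S_r,L)\to H^{k+2}(S_{r-1},L)\to\dots\to H^{k+2r}(F,L)
\]
are injective. Their composite sends $\alpha|_{S_r}$ to a non-zero multiple of $\ell^r\alpha$.
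\end{proof}

\begin{lma}\label{reduce}
It suffices to prove Theorems \ref{main} and \ref{general} when $A$ is very ample on $X$ and $A\otimes L$ is ample.
\end{lma}

\begin{proof}
Let $A_1$ be ample on $X$. For $d\gg0$ and $A_Y$ sufficiently ample on $Y$, the base locus of $A^d\otimes A_1^{-1}\otimes p^*A_Y$ does not dominate $Y$. Resolve it by $\mu:\widehat X\to X$, in such a way that $\mu^{-1}(W)$ has simple normal crossings and the general fiber is unchanged. The moving part, plus $\mu^*A_1$, minus a suitable small exceptional $\mathbb Q$-divisor, is ample and restricts to $A^d$ on the general fiber. A large multiple of it has the required properties on $\widehat X$.

Pull-back of logarithmic forms maps $\cH^{a,b}$ to the corresponding sheaf for $\widehat X$. Generically this map is an isomorphism respecting $\theta$ and the primitive parts, so we may pull back the pseudo-metrics.
\end{proof}

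\section{The extremal norm}

In this section and the next, manifolds are projective and of pure dimension, but may be disconnected. A \emph{cover} $g:F_1\to F$ is a morphism of manifolds of the same dimension $n$ which is generically finite on each component of $F_1$ and has the same degree $\deg g>0$ over each component of $F$. Two covers have a \emph{common cover}, obtained by resolving the dominant components of their fiber product. Its degree over either one is the degree of the other over $F$.

Weights are upper semicontinuous, and we often omit pull-backs from the notation. In this section $\alpha\in H^{a,b}(F,L)$ with $a+b=n$.

\begin{lma}\label{cover}
Let $g:F_1\to F$ be a cover, $\omega$ and $\omega_1$ K\"ahler forms on $F$ and $F_1$, and $u$ a smooth $L$-valued form on $F$. Then
\[
\lim_{\delta\to0}\|g^*u\|^2_{g^*\omega+\delta\omega_1,\phi}=\deg g\,\|u\|^2_{\omega,\phi}.
\]
Consequently $E_{g^*\phi}(g^*\alpha)=\deg g\cdot E_\phi(\alpha)$.
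\end{lma}

\begin{proof}
Where $g$ is \'etale, $|g^*u|_{g^*\omega+\delta\omega_1}$ increases to the bounded function $|u|_\omega\circ g$. The volume forms converge uniformly, and the first claim follows. In the second claim, $\geq$ holds because a cover of $F_1$ is a cover of $F$. For $\leq$, pull back a competitor in \eqref{E} to a common cover and apply the first claim.
\end{proof}

\subsection{Extremal forms}
The family $\omega+s\,dd^c\phi$ is familiar from the proof of Girbau's vanishing theorem \cite[Chapter VII]{Dem}. Our basic observation is that harmonic norms decrease along it.

\begin{lma}\label{flow}
Let $\phi$ be smooth with $T:=dd^c\phi\geq0$, let $\omega$ be a K\"ahler form, and put $\omega_s=\omega+sT$. Then $\nu(s):=\min_{u\in\alpha}\|u\|^2_{\omega_s,\phi}$ is non-increasing on $[0,\infty)$.
\end{lma}

\begin{proof}
Fix $s$ and a point, and choose a frame which is orthonormal for $\omega_s$ and diagonalizes $T$, with eigenvalues $\lambda_j$. For a form $u$ independent of $s$,
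\begin{align*}
\frac{d}{ds}\big(|u|^2_{\omega_s}dV_{\omega_s}\big)
&=\sum_{I,J}\Big(\sum_{j=1}^n\lambda_j-\sum_{j\in I}\lambda_j-\sum_{j\in J}\lambda_j\Big)|u_{I\bar J}|^2\,dV_{\omega_s}\\
&=\langle[\Theta_L,\Lambda_{\omega_s}]u,u\rangle\,dV_{\omega_s}.
\end{align*}
By the Bochner--Kodaira--Nakano identity $\Box''=\Box'+[\Theta_L,\Lambda_{\omega_s}]$, the derivative of $\|u\|^2_{\omega_s,\phi}$ is the $L^2$ product $\langle(\Box''-\Box')u,u\rangle$. It is non-positive if $u$ is the $\omega_s$-harmonic representative of $\alpha$. For this $u$ and $\ep>0$ we obtain
\[
\nu(s+\ep)\leq\|u\|^2_{\omega_{s+\ep},\phi}\leq\nu(s)+O(\ep^2).
\]
So $\nu$ has non-positive upper right derivative everywhere. It is also continuous, since the ratio of the norms for nearby values of $s$ is uniformly close to $1$. The lemma follows.
\end{proof}

\begin{prop}\label{extremal}
Let $\phi$ be smooth, and let $u_0$ be the harmonic representative of $\alpha$ for a K\"ahler form $\omega_0$. Then $E_\phi(\alpha)=\|u_0\|^2_{\omega_0,\phi}$ in each of the following cases:
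\begin{enumerate}
\item[(a)] $\omega_0=dd^c\phi$;
\item[(b)] $dd^c\phi=0$ and $[\omega_0]\cup\alpha=0$.
\end{enumerate}
\end{prop}

\begin{proof}
For $(a,b)$-forms put $Q(u,v)=\int u\wedge\bar v\,e^\phi$. For every K\"ahler form $\omega$ we have $|Q(u,v)|\leq\|u\|_{\omega,\phi}\|v\|_{\omega,\phi}$, with equality if $u=v$ is primitive. If $D'v=0$, then by Stokes' theorem $Q(u,v)$ does not change when a $\dbar$-exact form is added to $u$. In both cases $u_0$ is primitive and $D'$-closed, by Theorem \ref{bpw} and by Hodge theory respectively.

Let $(g,\omega,u)$ be a competitor in \eqref{E}, and write $c=\deg g\,\|u_0\|^2_{\omega_0,\phi}=|Q(g^*u_0,g^*u_0)|$. We must show that $c\leq\|u\|^2_{\omega,\phi}$.

In case (a), let $u_s$ be the harmonic representative of $g^*\alpha$ for $\omega_s=\omega+s\,g^*\omega_0$. By Lemma \ref{flow},
\[
c=|Q(u_s,g^*u_0)|\leq\|u_s\|_{\omega_s,\phi}\|g^*u_0\|_{\omega_s,\phi}\leq\|u\|_{\omega,\phi}\|g^*u_0\|_{\omega_s,\phi}.
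\]
The $L^2$ norm of an $n$-form is the same for $\omega_s$ as for $\omega_s/s=g^*\omega_0+\omega/s$. By Lemma \ref{cover}, the last factor therefore tends to $\sqrt c$ as $s\to\infty$.

In case (b), the $\omega$-harmonic representative $w$ of $g^*\alpha$ is $D'$-closed as well. Hence $c=|Q(w,g^*u_0)|=|Q(w,w)|\leq\|w\|^2_{\omega,\phi}\leq\|u\|^2_{\omega,\phi}$.
\end{proof}

By part (a), the norm of \cite{BPW} is monotone in the weight, and it can be estimated from above with any K\"ahler metric. This is why we shall need no bounds on the eigenvalues of $\Theta_L$.

\subsection{Poles of fractional order}
In Section 5 we make $L$ strictly negative by subtracting a small multiple of a hyperplane section. We now estimate the effect of this on norms.

Let $H=\{s=0\}\subset F$ be a smooth divisor, and put
\[
\Omega^a_{F,H}:=\ker(\Omega_F^a\to\Omega^a_H)=\Omega_F^a(\log H)(-H).
\]
Let $\wt\alpha\in H^b(F,\Omega^a_{F,H}\otimes L)$ have image $\alpha$, and fix a Dolbeault representative $u_0$ of $\wt\alpha$. Viewed as an $(a,b)$-form, it is locally $s\,u_1+ds\wedge u_2$ with $u_1,u_2$ smooth. We call a competitor $(g,\omega,u)$ \emph{adapted} if $u=g^*u_0+\dbar v$, where $v$ vanishes near $g^{-1}(H)$.

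\begin{lma}\label{adapted}
The infimum \eqref{E} may be taken over adapted competitors.
\end{lma}

\begin{proof}
Any representative has the form $u=g^*u_0+\dbar v$. Choose a metric on $\cO(H)$ with $\|s\|<1/e$. The function $f=\log\log(1/\|g^*s\|)$ has square integrable gradient. Let $\chi$ be a compactly supported smooth function on $\mathbb R$, equal to $1$ near $0$. Then $\chi(\ep f)v$ vanishes near $g^{-1}(H)$, and $\dbar(\chi(\ep f)v)\to\dbar v$ in $L^2$ as $\ep\to0$. Since $e^\phi$ is locally bounded above, the weighted norms converge too.
\end{proof}

Let $\pi:F'\to F$ be a cover with $\pi^*H=NH'$, where $N\geq3$, and let $D$ be an effective divisor on $F'$. Let $\sigma$ and $\tau$ be the canonical sections of $H'$ and $D$, and put $L'=\pi^*L(D-H')$. In suitable local frames $s=\sigma^N$, so that $s$ and $ds$ are both divisible by $\sigma$. Hence
\begin{equation}\label{sharpmap}
\pi^\sharp u:=\tau\sigma^{-1}\pi^*u
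\end{equation}
maps $\Omega^a_{F,H}\otimes L$ to $\Omega^a_{F'}\otimes L'$, and we get a class $\pi^\sharp\wt\alpha\in H^{a,b}(F',L')$.

\begin{lma}\label{pole}
Let $\psi$ be a smooth weight on $L'$, and let $e^{\varphi}$ be a measurable, possibly unbounded metric on $L$ with $|\tau/\sigma|^2e^\psi\leq\pi^*e^{\varphi}$ almost everywhere. Then for every adapted competitor,
\[
\frac{E_\psi(\pi^\sharp\wt\alpha)}{\deg\pi}\leq\frac{\|u\|^2_{\omega,\varphi}}{\deg g}.
\]
\end{lma}

\begin{proof}
Let $F_2$ be a common cover of $F_1$ and $F'$, let $\omega_2$ be a K\"ahler form on it, and put $\omega_\delta=\omega+\delta\omega_2$ for $0<\delta\leq1$. The form $w=\tau\sigma^{-1}u$ is a smooth representative of the pull-back of $\pi^\sharp\wt\alpha$.

Near the inverse image of $H$ we have $u=\sigma^Nu_1+d(\sigma^N)\wedge u_2$. The forms $u_1$, $u_2$ and $d(\sigma^N)$ come from $F_1$, so their $\omega_\delta$-norms are bounded independently of $\delta$. We also have $|d(\sigma^N)|^2_{\omega_\delta}\leq C|\sigma|^{2N-2}/\delta$. Therefore
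\[
|w|^2_{\omega_\delta}e^\psi\leq C+C\min\big(|\sigma|^{-2},\,|\sigma|^{2N-4}/\delta\big)\leq C'\delta^{-1/(N-1)}.
\]
Away from $H$ the left-hand side is bounded. Now $dV_{\omega_\delta}\leq dV_\omega+C\delta\,dV_{\omega_2}$, and $|w|_{\omega_\delta}\leq|w|_\omega$ almost everywhere. Thus
\[
\deg g\cdot E_\psi(\pi^\sharp\wt\alpha)\leq\|w\|^2_{\omega_\delta,\psi}\leq\deg\pi\,\|u\|^2_{\omega,\varphi}+C''\delta^{1-1/(N-1)}.
\]
The last term tends to $0$ with $\delta$, since $N\geq3$.
\end{proof}

\section{Semi-ample bundles}

Suppose that $L^{-1}$ is numerically semi-ample on $F$, and let $\ell$ be an ample class. A power of a numerically trivial bundle lies in the divisible group ${\rm Pic}^0$. We can therefore write $L=P\otimes M^{-1}$, where $P$ is unitary flat and $M^d$ is globally generated for some $d\geq2$.

Let $Z\in|M^d|$ be smooth (possibly empty), let $g:V\to F$ be the associated cyclic cover, and let $r\in H^0(V,g^*M)$ be the tautological root of the equation of $Z$. The map $u\mapsto r\,g^*u$ identifies $\Omega^a_F(\log Z)\otimes L$ with an eigensheaf of $g_*(\Omega_V^a\otimes g^*P)$; see \cite[Lemma 3.16]{EV}. Hence
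\[
\mathbb H^j:=\bigoplus_{a+b=j}H^b\big(F,\Omega^a_F(\log Z)\otimes L\big)
\]
is an eigenspace of $H^j(V,g^*P)$. As $g^*\ell$ is ample and invariant, the hard Lefschetz theorem on $V$ shows that
\begin{equation}\label{HL}
\ell^{\,n-j}:\mathbb H^j\to\mathbb H^{2n-j}\quad\text{is bijective for }j\leq n.
\end{equation}
The residue sequence
\[
\mathbb H^{j-1}\xrightarrow{\rm res}H^{j-2}(Z,L)\xrightarrow{\ \iota\ }H^j(F,L)\xrightarrow{\ \kappa\ }\mathbb H^j
\]
is exact, and with suitable signs its maps commute with $\ell$.

\begin{lma}\label{inj}
For $k\leq n$, the map $\ell^{\,n-k}$ is injective on $H^k(F,L)$, and $\kappa$ is injective on the primitive part of $H^k(F,L)$.
\end{lma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $\alpha$ be primitive with $\kappa\alpha=0$, and write $\alpha=\iota\beta$. Then $\iota(\ell^{\,n-k+1}\beta)=0$, so $\ell^{\,n-k+1}\beta$ is the residue of an element of $\mathbb H^{2n-k+1}$. By \eqref{HL} this element is $\ell^{\,n-k+1}\xi$ for some $\xi\in\mathbb H^{k-1}$. Thus $\ell^{\,n-k+1}$ kills $\beta-{\rm res}\,\xi\in H^{k-2}(Z,L)$. Since $n-k+1=\dim Z-(k-2)$, the first assertion for $Z$ gives $\beta={\rm res}\,\xi$, and so $\alpha=0$.

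Now let $\ell^{\,n-k}\alpha=0$. Then $\alpha$ is primitive, and $\kappa\alpha=0$ by \eqref{HL}. By what we have just proved, $\alpha=0$.
\end{proof}

\begin{prop}\label{positive}
Let $L^{-1}$ be numerically semi-ample and $\phi$ locally bounded. Then $E_\phi(\alpha)>0$ for every non-zero primitive $\alpha\in H^{a,b}(F,L)$ with $a+b=n$.
\end{prop}

\begin{proof}
By Lemma \ref{inj}, the class $r\,g^*\alpha\in H^{a,b}(V,g^*P)$ is non-zero, and it is primitive for $g^*\ell$. Let $\psi$ be the flat weight on $g^*P$. Since $\phi$ is locally bounded below, $e^{g^*\phi}\geq c\,|r|^2e^\psi$ for some $c>0$. Multiplication by $r$ takes competitors for $g^*\alpha$ to competitors for $r\,g^*\alpha$. Lemma \ref{cover} and Proposition \ref{extremal}(b) now give
\[
d\cdot E_\phi(\alpha)=E_{g^*\phi}(g^*\alpha)\geq c\,E_\psi(r\,g^*\alpha)>0.\qedhere
\]
\end{proof}

\section{Construction of the pseudo-metric}

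We return to the setting of Theorem \ref{general}, with $A$ as in Lemma \ref{reduce} and $a+b=n$. Let $H=\{s=0\}\in|A|$ be smooth. Choose a smooth metric $e^{-\phi_A}$ on $A$ with $\omega_A:=dd^c\phi_A>0$ and $\|s\|\leq1$.

Let $B\subset Y\setminus\Delta$ be a non-empty Zariski open set over which $X$ and $H$ are smooth, and put
\[
\G^{a,b}:=R^bp_*\big(\Omega^a_{X/B}(\log H)(-H)\otimes L\big).
\]
After shrinking $B$, all direct images in question are locally free and commute with base change, and the maps between them have constant rank. By Lemma \ref{weak}, the image of $\G^{a,b}\to\cH^{a,b}|_B$ is $\cP^{a,b}|_B$. Recall that $\theta$ is a connecting homomorphism for the filtration of the forms on $X$ by their degree in the base. The same definition applies to $\G^{a,b}$, and the surjections $\G^{a,b}\to\cP^{a,b}|_B$ commute with $\theta$.

\subsection{Approximation by strictly negative bundles}
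We use Demailly's regularization theorem in the form of \cite[Theorem 3.2]{DP}. It provides weights $\phi_m$ decreasing to $\phi$, with
\[
dd^c\phi_m\geq p^*\gamma-\delta_m\omega_A,\qquad\delta_m\to0.
\]
Each $\phi_m$ is smooth outside its polar set, which is analytic. After a sequence of blow-ups with smooth centers, $\phi_m$ is locally the sum of a smooth function and $\sum c_j\log|z_j|^2$, where $c_j\geq0$ and the $z_j$ are equations of the components of a normal crossing divisor. Discarding finitely many terms, we choose integers $N_m\geq3$ with $N_m\to\infty$ and $2N_m\delta_m\leq1$.

\begin{lma}\label{approx}
For each $m$ there are a cover $\pi_m:X_m\to X$, effective divisors $H_m=\{\sigma_m=0\}$ and $D_m=\{\tau_m=0\}$ with $\pi_m^*H=N_mH_m$, and a weight $\psi_m$ on $L_m:=\pi_m^*L(D_m-H_m)$ with the following properties.
\begin{enumerate}
\item[(a)] Over a non-empty Zariski open set $B_m\subset B$, the weight $\psi_m$ is smooth and $dd^c\psi_m-(p\pi_m)^*\gamma$ is positive definite.
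\item[(b)] We have $|\tau_m/\sigma_m|^2e^{\psi_m}=e^{f_m}\,\pi_m^*\big(\|s\|^{-2/N_m}e^{\phi_m-v_m}\big)$, where $|f_m|\leq1/m$ and $v_m\geq0$ is a function on $X$ with $\int_Xv_m\,dV_{\omega_A}\leq2^{-m}$.
\item[(c)] If $\phi$ is locally bounded on some fiber, then $D_m=0$ and $v_m=0$.
\end{enumerate}
\end{lma}

\begin{proof}
Write $N=N_m$. We have $dd^c(\phi_m+\phi_A/N)\geq p^*\gamma+\omega_A/2N$.

Let $\mu:\wt X\to X$ resolve the poles of $\phi_m$ as above. After further blow-ups, the poles, the exceptional divisors and $\mu^*H$ are supported on a simple normal crossing divisor $\sum R_j$, with $R_j=\{z_j=0\}$. There is an effective exceptional divisor with a metric such that $\mu^*\omega_A$, minus any small positive multiple of its curvature, is K\"ahler. Hence, for suitable metrics with $\|z_j\|\leq1$, there are arbitrarily small $\ep_j\geq0$ such that $c_j+\ep_j\in\mathbb Q$ and
\[
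\eta:=\mu^*\omega_A/2N-\sum\ep_j\Theta_{\cO(R_j)}
\]
is K\"ahler. Put $v_m=-\sum\ep_j\log\|z_j\|^2$, regarded as a function almost everywhere on $X$. It has the required integral if the $\ep_j$ are small. The local functions
\[
\psi:=\mu^*(\phi_m+\phi_A/N)-v_m-\sum(c_j+\ep_j)\log|z_j|^2
\]
are smooth, and $dd^c\psi\geq(p\mu)^*\gamma+\eta$.

In the situation of (c), the poles of $\phi_m\geq\phi$ miss a fiber, so they do not dominate $Y$. We then take instead $\mu={\rm id}$, $v_m=0$, $\eta=\omega_A/2N$ and $\psi=\phi_m+\phi_A/N$. We omit the sums over $j$, and remove the image of the poles from $B_m$.

By Kawamata's covering lemma \cite[Proposition 4.1.12]{Laz}, there is a finite cover $X_m\to\wt X$, with $X_m$ smooth, on which $\frac1N\mu^*H$ and $\sum(c_j+\ep_j)R_j$ become integral divisors $H_m$ and $D_m$. The pull-back of $\eta$ is semi-positive and lies in an ample class. So $\eta+dd^cf>0$ on $X_m$ for some smooth $f$, and the same is true for all small positive multiples of $f$. We take such a multiple as $f_m$, and set $\psi_m=\psi+f_m$.
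\end{proof}

Shrink $B_m$ so that Theorem \ref{bpw} can be used for $(X_m,L_m)$ over $B_m$, and so that $\pi_m$ restricts to a cover of each fiber there. Formula \eqref{sharpmap} makes sense on the total space and commutes with multiplication by forms from the base. So it gives holomorphic maps from the $\G^{a,b}$ to the corresponding direct images for $(X_m,L_m)$, and these commute with $\theta$. For $\wt\alpha$ in a fiber of $\G^{a,b}|_{B_m}$, put
\[
h_m(\wt\alpha):=E_{\psi_m}(\pi_m^\sharp\wt\alpha)/\deg\pi_m .
\]
By Proposition \ref{extremal}(a) this is, up to a constant factor, the pull-back of the harmonic metric of Theorem \ref{bpw}. In particular it is a smooth Hermitian pseudo-metric.

Let $\rho$ be a smooth local function on $Y$ with $dd^c\rho\leq\gamma$. The weight $\psi_m-\rho$ is psh and defines the same K\"ahler forms on the fibers as $\psi_m$. Theorem \ref{bpw}, applied to this weight, gives
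\begin{equation}\label{ineq}
dd^c\big(e^{-\rho}h_m(\wt u)\big)\geq-ie^{-\rho}\sum h_m(\theta_j\wt u,\theta_k\wt u)\,dt_j\wedge d\bar t_k
\end{equation}
on $B_m$, for every local holomorphic section $\wt u$ of $\G^{a,b}$.

\subsection{Passage to the limit}

\begin{lma}\label{bounds}
The $h_m$ are bounded locally on $B$, uniformly in $m$. For almost every $y\in B$ and every $\wt\alpha$ in the fiber of $\G^{a,b}$ at $y$, with image $\alpha$, we have
\[
\limsup h_m(\wt\alpha)\leq E_\phi(\alpha).
\]
If $b=0$, or if $\phi$ is locally bounded on some fiber, then $h_m(\wt\alpha)\to E_\phi(\alpha)$.
\end{lma}

\begin{proof}
By Lemmas \ref{pole} and \ref{approx}(b), for $y\in B_m$ and every adapted competitor,
\begin{equation}\label{upper}
h_m(\wt\alpha)\leq\frac{e^{1/m}}{\deg g}\int_{F_1}|u|^2_\omega\,\|s\|^{-2/N_m}e^{\phi_m}\,dV_\omega .
\end{equation}
First take $g={\rm id}$ and $\omega=\omega_A$, and let $u=u_0$ depend smoothly on $y$. We have $\|s\|^{-2/N_m}e^{\phi_m}\leq\|s\|^{-2/3}e^{\phi_1}$, and $H$ is smooth over $B$. This gives the uniform bound.

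Next fix $y\in\bigcap B_m$ and an adapted competitor. A small negative power of $\|s\|$ is integrable on $F_1$. By dominated convergence, the right-hand side of \eqref{upper} tends to $\|u\|^2_{\omega,\phi}/\deg g$. Lemma \ref{adapted} gives the bound on the upper limit.

Suppose that Lemma \ref{approx}(c) applies. Multiplication by $\sigma_m$ takes competitors for $\pi_m^\sharp\wt\alpha$ to competitors for $\alpha$, and $|\sigma_m|^2e^\phi\leq e^{1/m}e^{\psi_m}$. Hence $E_\phi(\alpha)\leq e^{1/m}h_m(\wt\alpha)$.

Finally let $b=0$. Then $\alpha$ is a holomorphic $n$-form, and its $L^2$ norm does not depend on the K\"ahler metric. Thus
\[
E_\phi(\alpha)=\int_{X_y}|\alpha|^2e^\phi\,dV,\qquad h_m(\wt\alpha)\geq e^{-1/m}\int_{X_y}|\alpha|^2e^{\phi-v_m}\,dV .
\]
Since $\sum v_m$ is integrable, $v_m\to0$ almost everywhere on almost every fiber, and Fatou's lemma concludes the proof.
\end{proof}

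\begin{prop}\label{open}
The assertions of Theorem \ref{general} hold over $B$.
\end{prop}

\begin{proof}
The function $e^{-\rho}h_m(\wt u)$ and the coefficients on the right of \eqref{ineq} are locally bounded on $B$. So this function becomes psh after adding $C|t|^2$, and extends across the analytic set $B\setminus B_m$. The part of its $dd^c$ carried by that set is positive. Hence \eqref{ineq} holds on $B$ in the sense of currents.

Pass to a subsequence such that, for all $a+b=n$, the $h_m$ converge weak-$*$ in $L^\infty_{\rm loc}(B)$ to a pseudo-metric $h$. The inequality \eqref{ineq} is linear in $h_m$, so it holds for $h$. By Fatou's lemma, $h\leq\limsup h_m$ almost everywhere, and $h=\lim h_m$ if this limit exists almost everywhere. By Lemma \ref{bounds}, $h$ vanishes on the kernel of $\G^{a,b}\to\cP^{a,b}$. It therefore descends to a pseudo-metric $\|\cdot\|^2$ on $\cP^{a,b}|_B$, which satisfies (ii).

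Let $u$ be a local section with $\|\theta u\|=0$ almost everywhere, and lift it locally to $\wt u$. By \eqref{ineq} for $h$, the function $e^{-\rho}\|u\|^2$ is psh whenever $dd^c\rho\leq\gamma$. We may add any pluriharmonic function to $\rho$, so $\log\|u\|^2-\rho$ is psh or identically $-\infty$. As $\gamma$ is continuous, $dd^c\rho$ can be chosen arbitrarily close to $\gamma$ on small balls. This proves (i) over $B$.
\end{proof}

\section{Extension across the singular fibers}

\subsection{Proof of Theorem \ref{general}}
Let $u$ be a section of $\cP^{a,b}$ near a point of $Y\setminus B$, with $\|\theta u\|=0$ almost everywhere. We work on a small neighborhood $V$ of this point, and let $t$ be an equation of $\Delta$ on $V$ with $|t|<1/e$. By Proposition \ref{open} and the extension theorem for psh functions, it suffices to show that $\|u\|$ is locally bounded above on $V$.

As in \cite[Section 9.2]{BPW}, represent $u$ by a \v Cech cocycle, lift its components to $\Omega^a_X\langle W\rangle\otimes L$, and apply a partition of unity. We obtain a smooth $(0,b)$-form $\hat u$ on $p^{-1}(V)$ with values in $\Omega^a_X\langle W\rangle\otimes L$, whose restriction to $X_y$ represents $u_y$ for $y\in V\cap B$.

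Let $w_j$ be the canonical sections of the components of $W$, and let
\[
\omega_P=C\omega_A-\sum dd^c\log\log\|w_j\|^{-2}
\]
be a K\"ahler metric of Poincar\'e type on $X\setminus W$. If $z_j$ is a local equation of a component of $W$, then $z_j$ divides $p^*t$. Hence
\[
|dz_j/z_j|_{\omega_P}\leq C\big|\log|z_j|\big|\leq C'\log(1/|t|).
\]
Smooth forms are bounded for $\omega_P$, and restriction to a fiber does not increase pointwise norms. Moreover $\phi$ is locally bounded above, and the volume of $(X_y,\omega_P)$ is independent of $y\in B$. Using $({\rm id},\omega_P|_{X_y},\hat u|_{X_y})$ as a competitor in \eqref{E}, we get
\[
\|u\|_y^2\leq E_\phi(u_y)\leq C\log^{2n}(1/|t(y)|).
\]

Choose $\rho$ on $V$ with $dd^c\rho\leq\gamma$. By this estimate, $\log\|u\|^2-\rho+\ep\log|t|$ extends to a psh function on $V$ for every $\ep>0$. Each point of $V$ has a neighborhood covered by holomorphic discs whose boundaries lie in a fixed compact subset of $V\setminus\Delta$. The maximum principle gives an upper bound there which is independent of $\ep$. Letting $\ep\to0$ finishes the proof. \qed

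\subsection{Proofs of Theorem \ref{main} and Corollary \ref{ample}}
Take $A$ as in Lemma \ref{reduce}, and put $k=a+b$. Let $S\subset X$ be the intersection of $n-k$ general members of $|A|$. Then $S$ is smooth, $W|_S$ has simple normal crossings, and $S\to Y$ is a fiber space of relative dimension $k$. On almost every $S_y$, the weight is locally bounded and $L^{-1}$ is numerically semi-ample.

Restriction maps $\cH^{a,b}$ to the corresponding sheaf for $S$, and commutes with $\theta$. By Lemma \ref{weak}, it sends primitive classes to primitive classes. It is injective for almost every $y$, because the injective map $\ell^{\,n-k}$ of Lemma \ref{inj} factors through it.

Apply Theorem \ref{general} to $S$ with $\gamma=0$. We find that
\[
\|u\|^2_y:=E_\phi(u_y|_{S_y})
\]
is a semi-negatively curved pseudo-metric on $\K^{a,b}\cap\cP^{a,b}$. By Proposition \ref{positive} it is definite for almost every $y$, which proves (i). For (ii), apply Theorem \ref{general} with $\gamma=\chi\omega_Y$, where $0\leq\chi\leq1$ is any continuous function with compact support in $U$. By part (ii) of that theorem, the resulting metric is again the one above.

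For the corollary, take $A=L^{-1}$. For a smooth metric on $L$ and a $\dbar$-closed $L$-valued form $u$ on a fiber, we have $\Theta_L\wedge u=i\dbar D'u$. Hence $\ell=0$, and $\cP^{n-i,i}=\cH^{n-i,i}$. \qed

\subsection{Proof of Corollary \ref{VZ}}
We iterate the Kodaira--Spencer map, as in \cite{VZ} and \cite[Section 9.3]{BPW}. Let $L^{-1}=\cO(K_X+W+\Xi-p^*(K_Y+\Delta))$. By assumption $L$ has a weight with $dd^c\phi\geq p^*\gamma$, where $\gamma$ is a K\"ahler form whose class is a positive multiple of $c_1(A_Y)$.

There is an open set $Y_0\subset Y$, with complement of codimension at least two, over which $\Omega^n_{X/Y}\langle W\rangle\otimes L$ is trivial and $\theta$ has logarithmic poles along $\Delta$ \cite[Section 9.1]{BPW}. Applying $\theta$ repeatedly to the trivializing section of $\cH^{n,0}=\cP^{n,0}$, we get maps
\[
\beta_j:\Sym^jT_Y\langle\Delta\rangle\to\cP^{n-j,j}\qquad\text{on }Y_0.
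\]
By Theorem \ref{general}(ii), $\|\beta_0\|$ is not zero almost everywhere. Let $j$ be the largest index for which $\|\beta_j\|$ has this property.

Every local section $u$ of the image of $\beta_j$ has $\|\theta u\|=0$ almost everywhere, so $dd^c\log\|u\|^2\geq\gamma$. Since psh functions extend across analytic sets of codimension two, and $Y$ is compact, this forces $j\geq1$. The function $\xi\mapsto\|\beta_j(\xi^j)\|^2$ is not identically zero, because the powers $\xi^j$ span the symmetric power. It defines a singular metric on $\cO(j)$ over $\bP(\Omega^1_Y\langle\Delta\rangle)$ whose curvature is at least the pull-back of $\gamma$.

So $\cO(1)-\ep'A_Y$ is pseudo-effective for some $\ep'>0$, while $\cO(1)+CA_Y$ is ample for $C\gg0$. Hence $\cO(1)$ is big, and $\cO(N)\otimes A_Y^{-1}$ has a non-zero section for some $N$. \qed

\section{Examples}

We prove Theorem \ref{sharp}. In both constructions $p$ is locally a product over $Y$, so $\theta=0$ and $\K^{a,b}=\cH^{a,b}$.

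\subsection{Non-primitive classes}
Let $(Y,o)$ be an elliptic curve, and let $f:C\to Y$ be a double cover branched at two points. Then $f_*\cO_C=\cO_Y\oplus\delta^{-1}$ with $\deg\delta=1$. Let $M$ be the pull-back of $\cO(2o)$ under the map $C\times Y\to Y$, $(x,y)\mapsto f(x)+y$. It is globally generated.

The direct image of $M$ under the second projection has the direct summand
\[
\lambda={\rm pr}_{2*}N,\qquad N={\rm pr}_1^*\delta^{-1}\otimes{\rm add}^*\cO(2o)\ \text{ on }Y\times Y.
\]
As $N$ has degree one on the fibers of ${\rm pr}_2$, the sheaf $\lambda$ is a line bundle and $R^1{\rm pr}_{2*}N=0$. Therefore $\deg\lambda=\chi(N)=N^2/2=-2$. By relative duality, $\lambda^{-1}$ is a summand of $R^1{\rm pr}_{2*}(K_C\otimes M^{-1})$.

Let $G$ be a manifold of dimension $n-1$ with a globally generated line bundle $M_G$. Put $X=G\times C\times Y$ and $L^{-1}=M_G\boxtimes M$. By the K\"unneth formula,
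\[
\cH^{n-i,i}\supset H^{n-i-1,i-1}(G,M_G^{-1})\otimes\lambda^{-1}.
\]
If $G$ is an abelian variety and $M_G$ is trivial, the first factor is non-zero for all $1\leq i\leq n-1$. If $G$ is the blow-up of $\bP^3$ at a point and $M_G$ is the pull-back of $\cO(1)$, then $H^{1,1}(G,M_G^{-1})\neq0$; this is Ramanujam's example \cite[Section 4.3]{Laz}. In the second case $L^{-1}$ is big on the fibers. This proves (a).

\subsection{Unbounded weights}
Let $Z_0$ be a surface with ample cotangent bundle \cite[Section 6.3]{Laz}. By the Bloch--Gieseker lemma \cite[Theorem 4.1.10]{Laz}, we can extract a root of high order of an ample line bundle on a finite cover $f:Z\to Z_0$. We thus obtain an ample line bundle $\Lambda$ on a smooth surface $Z$ such that $V:=f^*\Omega^1_{Z_0}\otimes\Lambda^{-1}$ is ample. Since $V\otimes\Lambda$ maps non-trivially to $\Omega^1_Z$, Serre duality gives
\begin{equation}\label{nonzero}
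H^2(Z,\Omega_Z^1\otimes V\otimes\Lambda)\neq0.
\end{equation}

Let $Y=\bP^1$. On $Z\times Y$ put $\mathcal V=\cO\oplus(V\boxtimes\cO_Y(2))$ and $\Lambda'=\Lambda\boxtimes\cO_Y(-3)$. Let $q:X=\bP(\mathcal V)\to Z\times Y$ be the bundle of one-dimensional quotients, and let $L^{-1}=\cO_{\bP(\mathcal V)}(2)\otimes q^*\Lambda'$. The fibers of $p:X\to Y$ have dimension four, and $L^{-1}$ is ample on each of them.

For $j\gg0$, the summand $(\Sym^{3j}V\otimes\Lambda^{2j})\boxtimes\cO_Y$ of $q_*L^{-2j}$ is globally generated. Its sections define a psh weight. In homogeneous coordinates adapted to the splitting of $\mathcal V$, this weight is
\[
\phi=\tfrac12\log|x_0|^2+\tfrac32\log\big(|x_1|^2+|x_2|^2\big)+O(1).
\]
The two polar sets are disjoint, and have codimension one and two in every fiber of $p$. So $e^{-\phi}$ is locally integrable on every fiber.

The sheaf $\Omega^2_{X/Y}$ is filtered with successive quotients $q^*\Omega^2_Z$, $q^*\Omega^1_Z\otimes\Omega^1_q$ and $\Omega^2_q$. After twisting by $L^{-1}$, none of these has higher direct images under $q$, and the last has no direct image at all. Hence $q_*(\Omega^2_{X/Y}\otimes L^{-1})$ surjects onto $\Omega^1_Z\otimes\bigwedge^2\mathcal V\otimes\Lambda'$, and so onto its summand $(\Omega^1_Z\otimes V\otimes\Lambda)\boxtimes\cO_Y(-1)$.

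The second direct image under $Z\times Y\to Y$ is right exact. By \eqref{nonzero}, the bundle $R^2p_*(\Omega^2_{X/Y}\otimes L^{-1})$ therefore surjects onto $\cO_Y(-1)$. Its dual $\cH^{2,2}$ contains $\cO_Y(1)$, which proves (b). \qed

\begin{thebibliography}{99}

\bibitem{BP} B. Berndtsson, M. P\u aun, \emph{Bergman kernels and the pseudoeffectivity of relative canonical bundles}, Duke Math. J. 145 (2008).

\bibitem{BPW} B. Berndtsson, M. P\u aun, X. Wang, \emph{Algebraic fiber spaces and curvature of higher direct images}, J. Inst. Math. Jussieu 21 (2022); arXiv:1704.02279.

\bibitem{Bru} Y. Brunebarbe, \emph{Semi-positivity from Higgs bundles}, arXiv:1707.08495.

\bibitem{CP} F. Campana, M. P\u aun, \emph{Foliations with positive slopes and birational stability of orbifold cotangent bundles}, Publ. Math. IH\'ES 129 (2019).

\bibitem{CS} Y.-J. Choi, G. Schumacher, \emph{Curvature of higher direct images of sheaves of twisted holomorphic forms}, arXiv:2407.04298.

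\bibitem{Dem} J.-P. Demailly, \emph{Complex analytic and differential geometry}, online book, 2012.

\bibitem{DP} J.-P. Demailly, M. P\u aun, \emph{Numerical characterization of the K\"ahler cone of a compact K\"ahler manifold}, Ann. of Math. 159 (2004).

\bibitem{EV} H. Esnault, E. Viehweg, \emph{Lectures on vanishing theorems}, DMV Seminar 20, Birkh\"auser, 1992.

\bibitem{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry I, II}, Springer, 2004.

\bibitem{MT} C. Mourougane, S. Takayama, \emph{Hodge metrics and the curvature of higher direct images}, Ann. Sci. \'Ec. Norm. Sup\'er. 41 (2008).

\bibitem{Nau} P. Naumann, \emph{Curvature of higher direct images}, arXiv:1611.09117.

\bibitem{OAI} OpenAI, \emph{Schnell fiber spaces and good canonical models}, preprint, 2026, github.com/openai/math.

\bibitem{PT} M. P\u aun, S. Takayama, \emph{Positivity of twisted relative pluricanonical bundles and their direct images}, J. Algebraic Geom. 27 (2018).

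\bibitem{PS} M. Popa, C. Schnell, \emph{Viehweg's hyperbolicity conjecture for families with maximal variation}, Invent. Math. 208 (2017).

\bibitem{PW} M. Popa, L. Wu, \emph{Weak positivity for Hodge modules}, arXiv:1511.00290.

\bibitem{QZZ} C. Qing, X. Zhou, L. Zhu, \emph{Optimal $L^2$ extension of cohomology classes and positivity of higher direct images}, arXiv:2612.01993.

\bibitem{Sch} G. Schumacher, \emph{Positivity of relative canonical bundles and applications}, Invent. Math. 190 (2012).

\bibitem{VZ} E. Viehweg, K. Zuo, \emph{Base spaces of non-isotrivial families of smooth minimal models}, in Complex geometry (G\"ottingen, 2000), Springer, 2002.

\bibitem{Wang} X. Wang, \emph{Curvature of higher direct image sheaves and its application on negative-curvature criterion for the Weil--Petersson metric}, arXiv:1607.03265.

\bibitem{Wat} Y. Watanabe, \emph{Positivity of higher direct images for pseudo-effective line bundles}, arXiv:2611.40494.

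\bibitem{Zuo} K. Zuo, \emph{On the negativity of kernels of Kodaira--Spencer maps on Hodge bundles and applications}, Asian J. Math. 4 (2000).

\end{thebibliography}

\end{document}
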